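\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\h}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title[Cancellation of symplectic factors]{On a question of Huybrechts and Nieper-Wi\ss kirchen: cancellation of symplectic factors in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

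\begin{document}
\begin{abstract}
We show that a projective hyperk\"ahler manifold $S$ can be cancelled in derived equivalences: if $X$ and $Y$ are arbitrary smooth projective varieties such that $X\times S$ and $Y\times S$ are derived equivalent, then so are $X$ and $Y$. The same method shows that the derived category of a simply connected projective manifold with trivial canonical bundle determines the derived category of its Calabi--Yau part, and that derived categories of simply connected symplectic varieties factor uniquely into those of irreducible ones.
\end{abstract}
\maketitle

\section{Introduction}
Our conventions are collected in \S\ref{notations}.

\medskip
Let $X$ be a smooth complex projective variety and let $\D(X)$ be its bounded derived category of coherent sheaves. Kashiwara's conjecture, proved by Grivaux \cite{Gr}, identifies the Euler class of $\oo_X$ with the Todd class; the algebraic counterpart is due to Ramadoss \cite{Ra}. Huybrechts and Nieper-Wi\ss kirchen \cite{HN} deduced from the latter that, when $\omega_X$ is trivial, Hochschild cohomology acts on Hochschild homology as polyvector fields act on forms. Their purpose was to study the Beauville--Bogomolov decomposition \cite{Be1}: if $c_1(X)=0$, a finite \'etale cover of $X$ is a product of an abelian variety, of irreducible symplectic varieties and of Calabi--Yau varieties of dimension at least three.

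\medskip
\textbf{Question.} \cite[Question 0.2]{HN} \emph{If two varieties with $c_1=0$ are derived equivalent, are their symplectic factors and their Calabi--Yau factors derived equivalent, up to permutation?}

\medskip
They single out the case of an equivalence $\D(S\times C)\simeq\D(S'\times C')$, with $S,S'$ irreducible symplectic and $C,C'$ Calabi--Yau. They prove that being abelian or irreducible symplectic is a derived invariant, and that the factors of two derived equivalent products of irreducible symplectic varieties have the same dimensions and second Betti numbers. Later work of Taelman \cite{Ta}, Leijnse \cite{Le} and Abuaf \cite{Ab} shows that derived equivalent symplectic varieties have isomorphic Hodge structures, and even isomorphic homological motives. These results compare cohomological invariants. Here we construct equivalences between the factors themselves.

Our first theorem needs no assumption on the canonical bundle.

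\begin{theorem}\label{cancel}
Let $X$ and $Y$ be smooth complex projective varieties and let $S$ be a simply connected projective symplectic variety. If $\D(X\times S)\simeq\D(Y\times S)$, then $\D(X)\simeq\D(Y)$.
\end{theorem}

The analogous problem for isomorphisms was studied by Fujita \cite{Fu}. Simple connectedness cannot be dropped: Shioda \cite{Sh} found elliptic curves with $E'\times E\simeq E''\times E$ and $E'\not\simeq E''$, and $S=E\times E$ is then a counterexample.

\begin{theorem}\label{BB}
Let
\[
X=A\times S_1\times\dots\times S_r\times C,\qquad X'=A'\times S'_1\times\dots\times S'_{r'}\times C',
\]
where $A,A'$ are abelian varieties, the $S_i,S'_j$ are irreducible symplectic varieties, and $C,C'$ have trivial canonical bundle and satisfy $\h^1(\oo)=\h^2(\oo)=0$. Assume that $\D(X)\simeq\D(X')$. Then:
\begin{enumerate}
\item[(i)] $\D(A)\simeq\D(A')$ and $\D(C)\simeq\D(C')$;
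\item[(ii)] $r=r'$ and, after renumbering, $\D(S_i\times C)\simeq\D(S'_i\times C)$ for all $i$;
\item[(iii)] $\D(S_i)\simeq\D(S'_i)$ if $C$ is a point, or if $S_i$ is a K3 surface.
\end{enumerate}
\end{theorem}

Every simply connected variety with trivial canonical bundle has this form, $C$ being the product of its Calabi--Yau factors. Together with a theorem of \cite{Ab}, which is used nowhere else, this gives:

\begin{corollary}\label{partners}
Let $S_1,\dots,S_r$ be irreducible symplectic varieties. The varieties derived equivalent to $S_1\times\dots\times S_r$ are exactly the products $S'_1\times\dots\times S'_r$ with $\D(S'_i)\simeq\D(S_i)$.
\end{corollary}

The Question thus has a positive answer for products of abelian and irreducible symplectic varieties. In the case singled out in \cite{HN} we always get $\D(C)\simeq\D(C')$, and we get a complete answer when $S$ is a K3 surface. We do not settle the Question in general: we do not separate two Calabi--Yau factors from each other, we do not remove $C$ in (ii) when $\dim S_i\geq4$, and we do not treat \'etale quotients.

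Both theorems rest on the following one, which lifts a splitting of Hochschild cohomology to the level of categories.

\begin{theorem}\label{main}
Let $\Phi\colon\D(X\times S)\to\D(Y\times T)$ be an equivalence, where $S$ is symplectic, $\omega_T$ is trivial and $\dim S=\dim T$. Assume that $\Phi_*\HH^2(S)\subset\HH^2(T)$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\HH^1(S)=\HH^1(T)=0$;
\item[(b)] $\HH^1(X)=\HH^1(Y)=0$, and $\omega_X,\omega_Y$ are trivial.
\end{enumerate}
Then $\D(X)\simeq\D(Y)$.
\end{theorem}

We make no attempt to factor $\Phi$. Instead, we use $\Phi$ to turn the transposition of $Y\times Y$ into an involution of $\D(Y\times X\times S)$. We deform this involution along the formal gerbe on $S$ defined by the conjugate of the symplectic form. On the general fibre its support in $S\times S$ is at most half-dimensional, so it can be localized at the generic point of $S$. The result is an involution of $\D(Y\times X)$ over a larger field, and a trace argument extracts an equivalence from it.

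The idea of simplifying a kernel by passing to a non-algebraic general fibre is due to Huybrechts, Macr\`i and Stellari \cite{HMS}. Deformations of kernels along gerbes appear in \cite{To} and \cite{BBP}, and formal gerbes are the simplest algebroids of \cite{KS}.

\section{Notations and basic results}\label{notations}
Varieties are smooth, connected and projective, over $\C$ unless another field is specified. A variety is \emph{symplectic} if it has an everywhere nondegenerate holomorphic two-form. It is \emph{irreducible symplectic} (or hyperk\"ahler) if moreover it is simply connected and $h^{2,0}=1$.

A \emph{kernel} from $Z$ to $Z'$ is an object $P$ of $\D(Z\times Z')$; we also write $P$ for the associated functor. We denote convolution by juxtaposition, the right adjoint kernel by $P^R$, and the identity kernel $\delta_{Z*}\oo_Z$ by $\one_Z$. A line bundle $L$ is identified with the kernel $\delta_{Z*}L$. A kernel acting on some factors of a product is extended by the identity on the others, usually without change of name. Exact linear equivalences are given by invertible kernels; they preserve the dimension and satisfy $P\,\omega_Z\simeq\omega_{Z'}P$ (see \cite{Hu}).

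The Hochschild cohomology $\HH^*(Z)=\Ext^*(\one_Z,\one_Z)$ is a finite-dimensional graded commutative algebra. It contains $\h^*(Z,\oo_Z)$ and satisfies the K\"unneth formula. An equivalence $\Phi$ induces an algebra isomorphism $\Phi_*$ on $\HH^*$. Through the Mukai vector of its kernel, it also induces an isomorphism $\Phi^{\h}$ on rational cohomology, which preserves the difference $p-q$ of Hodge degrees.

\begin{theorem}\label{HKR}\cite{CRV,HN,MS}
The Hochschild--Kostant--Rosenberg isomorphism, twisted by the square root of the Todd class, identifies the algebra $\HH^*(Z)$ with $\bigoplus\h^q(Z,\wedge^pTZ)$. For the resulting action on $\h^*(Z,\C)$ by contraction, every equivalence satisfies $\Phi^{\h}(\xi\cdot x)=\Phi_*\xi\cdot\Phi^{\h}x$.
\end{theorem}

For a symplectic variety, $TS\simeq\Omega^1_S$, so the graded algebras $\HH^*(S)$ and $\h^*(S,\C)$ are isomorphic. The relations of Verbitsky and Bogomolov therefore read as follows.

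\begin{theorem}\label{Verb}\cite{Bo}
Let $S$ be irreducible symplectic of dimension $2m$. Then $\HH^1(S)=0$, and $\HH^2(S)$ carries a nondegenerate quadratic form $q$ of rank at least three such that $\xi^m\neq0$ if $\xi\neq0$, and $\xi^{m+1}=0$ if $q(\xi)=0$.
\end{theorem}

Let $a\in\h^2(Z,\oo_Z)$ be represented by a cocycle $(a_{ijk})$ on a finite affine cover. Let $R$ be a noetherian $\C$-algebra and $u\in R$ a nilpotent element. We denote by $\D(Z,ua;R)$ the category of perfect complexes on $Z_R$ twisted by the cocycle $\exp(ua_{ijk})$, with its natural enhancement. On each open set of the cover these are ordinary perfect complexes. A \emph{twisted kernel} on $Z$ is a complex on $Z\times Z$ twisted in this way by
\[
\tilde a=\pr_2^*a-\pr_1^*a .
\]
We use the following standard facts.

\smallskip
-- Twisted kernels have convolutions and adjoints, given by the usual formulas and compatible with base change \cite{Ca}. Hence a twisted kernel is invertible if it is so modulo a nilpotent ideal. An invertible one commutes with $\omega_Z$, since its two adjoints agree.

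\smallskip
-- Along a square-zero extension with ideal $I$, the obstruction to lifting $P$ lies in $\Ext^2(P,P\otimes I)$. If it vanishes, the lifts form a torsor under $\Ext^1(P,P\otimes I)$, functorially \cite[\S3]{Li}.

\smallskip
-- If $R_2\to R_0$ is surjective, twisted perfect complexes over $R_1$ and $R_2$ which are identified over $R_0$ glue uniquely over $R_1\times_{R_0}R_2$. This is local on $Z$, and is Milnor patching \cite[\S16.2]{Lu}.

\smallskip
We put $A_k=\C[t]/(t^{k+1})$ and $A_{-1}=0$. If $V=F[[t]]$ for a field $F\supset\C$, we put $\D(Z,ta;V)=\varprojlim_k\D(Z,ta;V/t^{k})$. Locally, this is the category of perfect complexes over a regular noetherian ring. It is therefore the category of bounded complexes of twisted sheaves with coherent cohomology on the formal completion of $Z_V$.

\section{Proof of Theorem \ref{main}}
We first describe a structure on $\D(Y\times X)$ which forces $X$ and $Y$ to be derived equivalent, and then we produce it by deformation. Throughout, $\tau$ is the transposition of the two factors of $Y\times Y$.

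\begin{definition}
A kernel $U$ from $Y\times X$ to itself is an \emph{exchange} if
\[
\text{(E1)}\ \ U^2\simeq\one,\qquad\text{(E2)}\ \ (\tau U)^3\simeq\one,\qquad\text{(E3)}\ \ U\omega_Y\simeq\omega_XU .
\]
Relation (E2) takes place on $Y\times Y\times X$, with $U$ acting on the last two factors. The same definition applies to kernels on $Y\times X\times S$, possibly twisted by a class pulled back from $S$.
\end{definition}

Let $G$ be a kernel on $Y$, and let $G_1,G_2$ be its actions on the two copies of $Y$. Then $G_1$ commutes with $U$. Relations (E1) and (E2) give $\tau U\tau\simeq U\tau U$, whence
\begin{equation}\label{braid}
\tau\,UG_2U\,\tau\simeq(\tau U\tau)G_1(\tau U\tau)\simeq U\tau\,UG_1U\,\tau U\simeq UG_2U .
\end{equation}

In the next two statements, $X$ and $Y$ are varieties of the same dimension $d$ over an algebraically closed field $\mathbf k$ of characteristic zero.

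\begin{lemma}\label{criterion}
Let $P$ be a nonzero kernel from $Y$ to $X$ such that $P\omega_Y\simeq\omega_XP$ and $P^RP\simeq\one_Y\otimes M$ for some graded vector space $M$. Then every indecomposable summand of $P$ is invertible.
\end{lemma}

\begin{proof}
We estimate in two ways the rank of a trace form on the algebra $E=\Ext^*(P,P)$. Fix a closed point $y\in Y$, a basis of the fibre of $\omega_Y$ at $y$, and an isomorphism $\theta\colon P\to P\otimes L$, where $L=\omega_Y^{-1}\boxtimes\omega_X$. Let $v$ generate the top degree part of the exterior algebra $\Lambda=\Ext^*(\oo_y,\oo_y)$. For a kernel $G$ from $Y$ to $X$ and a morphism $u\colon G\to G\otimes L$, we put
\[
\ell(G,u)=\tr\bigl(u_y\circ G(v)\bigr)\in\h^d(X,\omega_X)=\mathbf k ,
\]
where $u_y\colon G(\oo_y)\to G(\oo_y)\otimes\omega_X$ is induced by $u$. We define a linear form $\ell$ on $E$ by $\ell(\phi)=\ell(P,\theta\phi)$ in degree zero, and by zero in the other degrees.

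\smallskip
\emph{The form $\ell(\psi\phi)$ has rank at least $\dim M$.} Let $Q=P(\oo_y)$. By adjunction, $E=\HH^*(Y)\otimes M$ contains $M$, and
\[
M\otimes\Lambda\longrightarrow\Ext^*(Q,Q),\qquad\phi\otimes\lambda\longmapsto\phi_y\,P(\lambda)
\]
is an isomorphism. Let $\phi\in M$ be homogeneous and nonzero. Then $\phi_yP(v)\neq0$, so Serre duality gives homogeneous elements $\psi\in M$ and $\lambda\in\Lambda$ with
\[
\tr\bigl(\theta_y\,\psi_yP(\lambda)\,\phi_yP(v)\bigr)\neq0 .
\]
By naturality, $P(\lambda)$ commutes with $\phi_y$ up to sign. So $\lambda v\neq0$, which means that $\lambda$ is a scalar, and $\ell(\psi\phi)\neq0$.

\smallskip
\emph{The form $\ell$ vanishes on the radical of $E^0$.} The radical is nilpotent and stable under conjugation by $\theta$. So if $\phi$ lies in it and $u=\theta\phi$, the iterate $u^N\colon P\to P\otimes L^N$ is zero for large $N$. The trace of a filtered morphism of filtered perfect complexes is the sum of the traces on the graded pieces \cite[V.3.7]{Il}. A filtration of $G$ respected by $u$ induces a filtration of $G(\oo_y)$ respected by $u_y\circ G(v)$, so $\ell(G,u)$ is additive for such filtrations. Filter $P$ by its truncations, and then each cohomology sheaf by the kernels of the iterates of $u$. On the final graded pieces $u$ is zero, hence $\ell(\phi)=0$.

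\smallskip
Write $P=\bigoplus_jP_j\otimes M_j$, where the $M_j$ are nonzero graded vector spaces and the $P_j$ are indecomposable and pairwise non-isomorphic up to shift. By what precedes, $\ell$ factors through the quotient algebra $\prod_j\End(M_j)$ of $E$. Therefore
\[
\dim M\leq\sum_j(\dim M_j)^2 .
\]
By the Krull--Schmidt theorem, $P_i^RP_j\simeq\one_Y\otimes M_{ij}$ for some graded vector spaces $M_{ij}$. We have $M_{jj}\neq0$ and
\[
\dim M=\sum_{i,j}\dim M_i\,\dim M_j\,\dim M_{ij}.
\]
It follows that $M_{ij}=0$ for $i\neq j$ and that $\dim M_{jj}=1$. As $P_j$ is a summand of $P_jP_j^RP_j$, the line $M_{jj}$ is in degree zero. The unit $\one_Y\to P_j^RP_j\simeq\one_Y$ is nonzero, so $P_j$ is fully faithful.

Finally, $P_j\otimes L$ is a summand of $P$, so $\omega_XP_j\simeq P_i\,\omega_Y[e]$ for some $i$ and $e$. Serre duality gives $\Ext^*(P_j\oo_y,\omega_XP_j\oo_y)\neq0$, hence $M_{ji}\neq0$ and $i=j$. The image of $P_j$ is thus an admissible subcategory preserved by the Serre functor, so its two orthogonals coincide. Since $\D(X)$ is indecomposable, $P_j$ is an equivalence.
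\end{proof}

\begin{proposition}\label{exchange}
If there is an exchange $U$ on $Y\times X$, then there is an invertible kernel from $Y$ to $X$.
\end{proposition}

\begin{proof}
Let $G$ be a kernel on $Y$. Compose \eqref{braid} on the right with the pullback along the projection which forgets the first copy of $Y$, and on the left with the restriction to a point of that copy. The last term becomes $U(G\boxtimes\one_X)U$. The first term acts as the identity on the second copy of $Y$. Hence
\begin{equation}\label{moved}
U(G\boxtimes\one_X)U\simeq\one_Y\boxtimes G'
\end{equation}
for some kernel $G'$ on $X$.

Let $I\colon\D(Y)\to\D(Y\times X)$ be the pullback. For $b\in\D(Y)$, let $J\colon\D(X)\to\D(Y\times X)$ be the functor $b\boxtimes-$, and put $P=J^RUI$. If $b$ is a generator of $\D(Y)$, then $P\neq0$. We have $JJ^R=G\boxtimes\one_X$ for a kernel $G$ on $Y$, and $U^R\simeq U$. So \eqref{moved} gives
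\[
P^RP\simeq I^R(\one_Y\boxtimes G')I\simeq\one_Y\otimes R\Gamma\bigl(X,G'(\oo_X)\bigr).
\]
By (E3), $P\omega_Y\simeq\omega_XP$. Lemma \ref{criterion} applies.
\end{proof}

We come back to complex varieties. The next two lemmas hold for any $Z$ and any $a\in\h^2(Z,\oo_Z)$. The first is a version of the $T^1$-lifting argument of Ran and Kawamata \cite{Ka}.

\begin{lemma}\label{T1}
Let $P\in\D(Z,ta;A_k)$ and let $P'$ be its reduction to $A_{k-1}$.
\begin{enumerate}
\item[(i)] We have $a\cdot\id_{P'}=0$ in $\Ext^2(P',P')$.
\item[(ii)] If $a\cdot\id_P=0$ and $\Ext^1(P,P)\to\Ext^1(P',P')$ is surjective, then $P$ lifts to $A_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon^2=0$. For $Q\in\D(Z,ta;A_j)$, consider the lifts of $Q$ to the category $\D(Z,(t+\epsilon)a;A_j[\epsilon])$. The constant lifts on the open sets of the cover glue up to the cocycle $1+\epsilon a_{ijk}$, so the obstruction is $\pm\,a\cdot\id_Q$.

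The substitution $t\mapsto t+\epsilon$ defines a morphism $A_k\to A_{k-1}[\epsilon]$. The base change of $P$ along it is a lift $P^+$ of $P'$, which proves (i).

Under the assumptions of (ii), $P$ has a lift $\widetilde P$ to $A_k[\epsilon]$ which induces the lift $P^+$ of $P'$. Let
\[
B=A_k\times_{A_{k-1}}A_{k-1}[\epsilon]=A_k[\epsilon]/(t^k\epsilon).
\]
By patching, $\widetilde P\otimes B$ is isomorphic to the base change of $P$ along the morphism $A_k\to B$, $t\mapsto t+\epsilon$. Since $(t+\epsilon)^{k+1}=(k+1)t^k\epsilon$ in $A_k[\epsilon]$, the map $t\mapsto(t,t+\epsilon)$ identifies $A_{k+1}$ with $A_k\times_BA_k[\epsilon]$. Patching $P$ and $\widetilde P$ gives the required lift.
\end{proof}

\begin{lemma}\label{free}
Let $H_k=\Ext^*(\one_Z,\one_Z)$, computed among twisted kernels over $A_k$. There are isomorphisms of graded modules $H_k\simeq\HH^*(Z)\otimes A_k$, compatible with reduction.
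\end{lemma}

\begin{proof}
By Hodge theory, $a$ is the image of a class in $\h^2(Z^{\mathrm{an}},\C)$. On an infinitesimal neighbourhood of the diagonal, the two projections are the same continuous map, so $\tilde a$ vanishes there. By the Mittag-Leffler condition, $\tilde a$ vanishes on the formal completion along the diagonal. Choose a trivialization of $\tilde a$ on this completion. After correcting it by a pullback from $Z$, we may assume that it restricts to the canonical one on the diagonal. Its exponential untwists the gerbe and the identity kernel for all $k$ at once. The lemma follows, because extension groups between complexes supported on the diagonal can be computed on the completion.
\end{proof}

From now on we are in the situation of Theorem \ref{main}. Let $\dim S=2m$; we may assume that $m\geq1$. Let $\sigma$ be a symplectic form on $S$ and let $\alpha=\bar\sigma\in\h^2(S,\oo_S)$. Then
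\[
\alpha^m\neq0,\qquad\alpha^{m+1}=0 .
\]
All twists are taken with respect to pullbacks of $\alpha$. We put $W=Y\times X$ and
\[
\Theta=(\one_Y\boxtimes\Phi)^{-1}\,\tau\,(\one_Y\boxtimes\Phi),
\]
a kernel on $W\times S$. It is an exchange: (E1) and (E2) are relations between transpositions of $Y\times Y\times Y$, and (E3) follows from $\Phi\,\omega_X\simeq\omega_Y\Phi$. By assumption, $\Theta_*$ is the identity on $\HH^2(S)$.

\begin{proposition}\label{deform}
The kernel $\Theta$ lifts to a twisted exchange $\widehat\Theta$ over $\C[[t]]$.
\end{proposition}

\begin{proof}
Let $\Theta_k$ be a twisted exchange over $A_k$ which lifts $\Theta$. It induces an involution $\Theta_{k*}$ of the $A_k$-algebra $H_k$ attached to $W\times S$, and $\Ext^*(\Theta_k,\Theta_k)\simeq H_k$. The condition $\tilde\alpha\cdot\id_{\Theta_k}=0$ means that $\Theta_{k*}\alpha=\alpha$.

\smallskip
\emph{The kernel $\Theta_k$ lifts to $A_{k+1}$.} By Lemmas \ref{T1} (ii) and \ref{free}, it suffices to prove that $\Theta_{k*}\alpha=\alpha$. This is known for $k=0$. For $k\geq1$, Lemmas \ref{T1} (i) and \ref{free} give
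\[
\Theta_{k*}\alpha=\alpha+t^k\beta
\]
for a unique $\beta\in\HH^2(W\times S)$. Raising to the power $m+1$ yields $\alpha^m\beta=0$. Under (a) as well as under (b), we have $\HH^2(W\times S)=\HH^2(W)\oplus\HH^2(S)$. Since $\alpha^m\neq0$, the K\"unneth formula shows that $\beta\in\HH^2(S)$, so that $\Theta_*\beta=\beta$. On the other hand, $\Theta_{k*}^2=\id$ gives $\Theta_*\beta=-\beta$. Thus $\beta=0$.

\smallskip
\emph{Some lift is an exchange.} On any $Z$, the automorphisms of $\one_Z$ over $A_k$ are scalars, and they lift. Hence the isomorphism classes of twisted kernels over $A_{k+1}$ which reduce to $\one_Z$ form a group isomorphic to $\HH^1(Z)$. An invertible twisted kernel acts on this group by conjugation as its reduction modulo $t$ does.

Take any lift of $\Theta_k$. Its square is an element $e\in\HH^1(W\times S)$ fixed by $\Theta_*$. Multiplying the lift by the element $-e/2$, we obtain a lift $U$ which satisfies (E1).

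Let $b=(\tau U)^3\in\HH^1(Y\times W\times S)$. Conjugation by $\tau U$ fixes $b$, and conjugation by $\tau$ sends $b$ to $-b$. Now $\tau_*$ and $\Theta_*$ define a representation of $\mathfrak S_3$ on $\HH^1(Y\times W\times S)$. It is the permutation representation $\HH^1(Y)^3$ in case (a), and it is trivial in case (b). Neither contains the sign representation, so $b=0$ and (E2) holds.

Relation (E3) is empty in case (b). In case (a), consider
\[
c=U\omega_YU\omega_X^{-1}\in\HH^1(Y)\oplus\HH^1(X).
\]
By \eqref{braid} with $G=\omega_Y$, the element $\one_Y\boxtimes c$ is fixed by $\tau$. So $c\in\HH^1(X)$, and in particular $c$ commutes with $\omega_Y$. Since $U$ commutes with $\omega_Y\omega_X$, we get
\[
UcU=\omega_YU\omega_X^{-1}U=\omega_Y(U\omega_YU)\omega_X^{-1}\omega_Y^{-1}=\omega_Y\,c\,\omega_Y^{-1}=c .
\]
But $\Theta_*$ maps $\HH^1(X)$ to $\HH^1(Y)$. Hence $c=0$, which is (E3).

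\smallskip
By induction we obtain a compatible sequence of exchanges; let $\widehat\Theta$ be its limit. Each of the three relations says that a certain kernel is isomorphic to the identity modulo every power of $t$. Since automorphisms of the identity lift, these isomorphisms can be chosen compatibly, and the relations hold over $\C[[t]]$.
\end{proof}

The nondegeneracy of $\sigma$ enters through the next lemma.

\begin{lemma}\label{support}
Let $N$ be a variety and let $\mathcal G$ be a coherent sheaf on $N\times S\times S$ such that $\tilde\alpha\cdot\id_{\mathcal G}=0$. Let $\Sigma$ be the image of its support in $S\times S$. Then $\dim\Sigma\leq2m$, and every component of $\Sigma$ which dominates the first factor also dominates the second.
\end{lemma}

\begin{proof}
Twist $\mathcal G$ by a sufficiently ample line bundle on $N$ and push it forward. We get a sheaf $\mathcal F$ with support $\Sigma$ such that $\tilde\alpha\cdot\id_{\mathcal F}=0$. The Chern character in Hodge cohomology is the trace of the exponential of the Atiyah class, and the trace is $\h^*(\oo)$-linear. Hence $\tilde\alpha\cup\ch(\mathcal F)=0$.

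We may assume that $e=\dim\Sigma$ is at least $2m$. The lowest term of $\ch(\mathcal F)$ is $\sum n_i[\Sigma_i]$, where the $\Sigma_i$ are the components of dimension $e$ and $n_i>0$. Let $\tilde\sigma=\pr_2^*\sigma-\pr_1^*\sigma$ and let $h$ be a K\"ahler form. Then
\[
\sum_in_i\int_{\Sigma_i}\tilde\sigma\wedge\overline{\tilde\sigma}\wedge h^{e-2}=0 .
\]
Each integrand is a positive multiple of the squared norm of $\tilde\sigma|_{\Sigma_i}$. So the $\Sigma_i$ are isotropic for the symplectic form $\tilde\sigma$, and $e=2m$. A component dominating the first factor is one of the $\Sigma_i$. On it, $\pr_2^*\sigma=\pr_1^*\sigma$ is generically nondegenerate, so $\pr_2$ is dominant.
\end{proof}

Let $\eta$ be the generic point of $S$, and put $F=\C(S)$, $V=F[[t]]$ and $K=F((t))$. Let $\mathcal P$ be the set of $\C$-morphisms $s\colon\Spec V\to S$ which send the closed point to $\eta$. This set is not empty.

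Fix a nonempty member $S_0$ of the affine cover of $S$. Every $s\in\mathcal P$ factors through $S_0$, where the twist is trivial, so its graph defines a twisted sheaf $\oo_s$. For a kernel $U\in\D(W_V\times_VW_V)$, we view $U\boxtimes\oo_s$ as an object of the category
\[
\mathcal C=\D(W\times W\times S,t\alpha;V)
\]
of kernels from $W$ to the twisted variety $W\times S$. Two objects of $\mathcal C$ are called \emph{isogenous} if they become isomorphic when morphism spaces are tensored with $K$. Convolution preserves this relation.

\begin{proposition}\label{generic}
Let $Q$ be an invertible twisted kernel on $W\times S$ over $\C[[t]]$, and let $s\in\mathcal P$. There exist $s'\in\mathcal P$ and a kernel $U$ such that $Q(\one_W\boxtimes\oo_s)$ is isogenous to $U\boxtimes\oo_{s'}$. The kernel $U_K$ is nonzero, and $s'$ and $U_K$ are uniquely determined.
\end{proposition}

\begin{proof}
Call an object of $\mathcal C$ \emph{punctual} if it is killed by a power of $t$ outside $W\times W\times\Gamma$, for some finite set $\Gamma$ of closed points of $S_F$ lying over $\eta$. The objects $U\boxtimes\oo_{s'}$ with $s'\in\mathcal P$ are punctual.

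\smallskip
\emph{The object $E=Q(\one_W\boxtimes\oo_s)$ is punctual.} Let $\mathcal G^i$ be the quotient of the $i$-th cohomology sheaf of $Q$ by its $t$-power torsion. It is flat over $\C[[t]]$, so $\mathcal G^i/t\mathcal G^i$ lifts to $A_1$. By Lemma \ref{T1} (i), we may apply Lemma \ref{support} to this sheaf. Let $\Sigma\subset S\times S$ be the union of the resulting closed sets. Outside $W\times W\times\Sigma$ all the $\mathcal G^i$ vanish, so $Q$ is killed there by a power of $t$. Now $E$ is the pullback of $Q$ along $s$ in the first copy of $S$. By Lemma \ref{support}, the fibre $\Gamma$ of $\Sigma$ over the reduction of $s$ is finite and lies over $\eta$.

\smallskip
\emph{Punctual objects are algebraic up to isogeny.} Let $B=(\oo(S_0)\otimes F)[[t]]$. By Grothendieck's existence theorem, restriction to $S_0$ sends $\mathcal C$ to the category of perfect complexes on $W\times W\times\Spec B$. Inverting $t$, we get a functor $\rho$ to perfect complexes on $W\times W\times\Spec B[1/t]$.

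On punctual objects, $\rho$ is fully faithful after tensoring with $K$. This follows from the Mayer--Vietoris sequence for the cover of $S_F$ by $(S_0)_F$ and the complement of $\Gamma$, since on the latter the objects are killed by a power of $t$. Moreover, $\rho(U\boxtimes\oo_{s'})$ is the direct image of $U_K$ at the $K$-point $s'$ of $\Spec B[1/t]$. So if $U_K\neq0$, the isogeny class of $U\boxtimes\oo_{s'}$ determines $s'$ and $U_K$.

\smallskip
\emph{The object $\rho(E)$ comes from a reduced point.} Let $\mathcal E$ be its dg algebra of endomorphisms over $B[1/t]$. Since $Q$ is invertible, $E$ has the same self-extensions as the sheaf $\one_W\boxtimes\oo_s$. Therefore
\[
\h^{<0}(\mathcal E)=0,\qquad\h^0(\mathcal E)=K .
\]
We obtain a morphism of $K$-algebras $\chi\colon B[1/t]\to K$. The truncation $\tau_{\leq0}\mathcal E$ is a dg subalgebra of $\mathcal E$, and it is quasi-isomorphic over $B[1/t]$ to $K=B[1/t]/\ker\chi$. So $\rho(E)$ is a module over this quotient. In other words, it is the direct image of a nonzero complex $U_K$ on the fibre $(W\times W)_K$ over $\chi$. This complex has bounded coherent cohomology, so it extends to a kernel $U$ over $V$.

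The ring $\chi(B)$ lies between $V$ and $K$. It does not contain $-1/t$, because $1+tB$ consists of units. Hence $\chi(B)=V$, and $\chi$ is given by a $V$-point $s'$ of $S_0$. Over $S_0$, the object $E$ is isogenous to $U\boxtimes\oo_{s'}$, which is not killed by any power of $t$ near the reduction of $s'$. This reduction therefore belongs to $\Gamma$, and $s'\in\mathcal P$. Both objects being punctual, they are isogenous in $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{generic} to $\widehat\Theta$. For $s\in\mathcal P$, we write $f(s)$ for the resulting point and $U_s$ for the resulting kernel over $K$.

By associativity of convolution, the construction of Proposition \ref{generic} respects composition: if $Q$ gives $(U,s')$ at $s$ and $Q'$ gives $(U',s'')$ at $s'$, then $Q'Q$ gives $(U'U,s'')$ at $s$. It applies equally to $Y\times W$ in place of $W$, and $\one_Y\boxtimes Q$ then gives $(\one_Y\boxtimes U,s')$. Finally, an invertible kernel of the form $G\boxtimes\one_S$, such as $\tau$, $\omega_X$ or $\omega_Y$, gives $(G,s)$.

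Relations (E1) and (E2) for $\widehat\Theta$ now imply $f^2=\id$ and $f^3=\id$, so $f=\id$. The three relations for $\widehat\Theta$ then show that $U_s$ is an exchange on $(Y\times X)_K$. Since $\dim X=\dim Y$, Proposition \ref{exchange} gives an invertible kernel from $Y$ to $X$ over an algebraic closure of $K$. This kernel, its inverse and the two isomorphisms with the identity are defined over a finitely generated $\C$-algebra. Specializing at a closed point, we obtain $\D(Y)\simeq\D(X)$.
\end{proof}

\section{Proof of Theorems \ref{cancel} and \ref{BB}}
It remains to recognize the factors of a product inside $\HH^2$. As in \cite{HN}, we do this with the relations of Theorem \ref{Verb}.

For $\xi\in\HH^2(Z)$, let $\nu(\xi)$ be the largest $j\geq0$ such that $\xi^j\neq0$. Thus $\nu(\xi)=0$ exactly when $\xi=0$. Consider an equivalence $\D(Z_1\times Z_2)\to\D(Z)$, where $\HH^1(Z_1)$ or $\HH^1(Z_2)$ vanishes. Let $H$ and $N$ be the images of $\HH^2(Z_1)$ and $\HH^2(Z_2)$. We call $(H,N)$ a \emph{splitting} of $Z$ with factor $Z_1$. By the K\"unneth and binomial formulas, $\HH^2(Z)=H\oplus N$ and
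\begin{equation}\label{nu}
\nu(\xi+\lambda)=\nu(\xi)+\nu(\lambda)\qquad(\xi\in H,\ \lambda\in N).
\end{equation}

\begin{lemma}\label{split}
Let $(H,N)$ and $(H',N')$ be two splittings of $Z$.
\begin{enumerate}
\item[(i)] $H\subset N'$ if and only if $H'\subset N$.
\item[(ii)] If both factors are irreducible symplectic, then either $H\subset N'$, or $H=H'$ and the factors have the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that $H\subset N'$, and write $\xi'\in H'$ as $\xi+\lambda$ with $\xi\in H$ and $\lambda\in N$. Formula \eqref{nu} for the two splittings gives $\nu(\xi')=\nu(\xi)+\nu(\lambda)$ and $\nu(\lambda)=\nu(\xi')+\nu(\xi)$. Hence $\xi=0$.

(ii) Let $2m$ and $2m'$ be the dimensions of the factors. By (i) the statement is symmetric, so we may assume that $m\leq m'$. Let $\xi\in H$ be nonzero and isotropic, and write $\xi=\xi'+\lambda'$ with $\xi'\in H'$ and $\lambda'\in N'$. Then $m=\nu(\xi')+\nu(\lambda')$. If $\xi'\neq0$, we have $\nu(\xi')\geq m'$, so $m=m'$ and $\lambda'=0$. The isotropic cone of $H$ is thus contained in $H'\cup N'$. It is irreducible and spans $H$, so either $H\subset N'$, or $H\subset H'$ and $m=m'$. In the second case we exchange the two splittings. As $H'\subset N$ is impossible, we get $H'\subset H$.
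\end{proof}

\begin{proof}[Proof of Theorem \ref{cancel}]
By \cite{Be1}, $S$ is a product of irreducible symplectic varieties. Cancelling them one at a time, we may assume that $S$ is irreducible. Let $\Phi\colon\D(X\times S)\to\D(Y\times S)$ be an equivalence. In $\HH^2(Y\times S)$, consider $H_1=\Phi_*\HH^2(S)$ and $H_2=\HH^2(S)$. If $H_1=H_2$, Theorem \ref{main} (a) applies.

Otherwise, Lemma \ref{split} gives $H_1\subset\HH^2(Y)$ and $H_2\subset\Phi_*\HH^2(X)$. We add one more factor $S$, which contributes a subspace $H_3$ of $\HH^2(Y\times S\times S)$. Let $\pi$ be the transposition of the two copies of $S$, and put
\[
\widetilde\Phi=\Phi\boxtimes\one_S,\qquad\pi'=\widetilde\Phi\,\pi\,\widetilde\Phi^{-1}.
\]
On $Y\times S\times S$, the involution $\pi$ exchanges $H_2$ and $H_3$ and fixes $H_1$, while $\pi'$ exchanges $H_1$ and $H_3$ and fixes $H_2$. Under $\widetilde\Phi$, $\pi$ and $\pi'$ in turn, the space $\HH^2(S\times S)$ goes to $H_1\oplus H_3$, then to $H_1\oplus H_2$, then to $H_3\oplus H_2=\HH^2(S\times S)$. So Theorem \ref{main} (a) applies to $\pi'\pi\widetilde\Phi$ and to the symplectic variety $S\times S$.
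\end{proof}

\begin{lemma}\label{match}
In the situation of Theorem \ref{BB}, let $\Phi$ be an equivalence. Then $\Phi_*\HH^*(A)=\HH^*(A')$ and $r=r'$. After renumbering, $\Phi_*\HH^2(S_i)=\HH^2(S'_i)$ and $\dim S_i=\dim S'_i$.
\end{lemma}

\begin{proof}
Since $\omega_C$ is trivial, Hodge symmetry and Serre duality give $h^0(\wedge^jTC)=h^j(\oo_C)$. Hence $\HH^1(C)=0$ and $\HH^2(C)=\h^1(C,TC)$, and similarly for $C'$. So $\HH^*(A)$ is the subalgebra generated by $\HH^1(X)$, which proves the first assertion.

By symmetry and Lemma \ref{split} (ii), it is enough to show that $H=\Phi_*\HH^2(S_i)$ is one of the $\HH^2(S'_j)$. Assume that it is not. By Lemma \ref{split} (ii), $H$ projects to zero in each $\HH^2(S'_j)$. By Lemma \ref{split} (i) and the first assertion, it also projects to zero in $\HH^2(A')$. Thus $H\subset\h^1(C',TC')$.

Let $\alpha$ generate $\h^2(S_i,\oo)$ and let $\xi=\Phi_*\alpha$. The class of a point of $X$ lies both in the kernel and in the image of the cup product with $\alpha$. By Theorem \ref{HKR}, its image $x$ under $\Phi^{\h}$ lies in the kernel and in the image of $\xi$. It is a nonzero rational class in $\bigoplus_p\h^{p,p}(X')$.

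The class $\xi$ acts on $\h^*(X',\C)$ as a derivation of type $(-1,1)$. Since $\h^2(C',\oo)=0$, it kills any ample class $h$ which is a sum of classes pulled back from the factors. So it respects the Lefschetz decomposition, and every primitive component $x_0$ of $x$ satisfies $\xi x_0=0$ and $x_0=\xi w$ for some $w$. With $l=\dim X'-\deg x_0$, we get
\[
\int_{X'}x_0^2\,h^l=\int_{X'}\xi(w\,x_0\,h^l)=0 .
\]
The Hodge--Riemann relations force $x_0=0$. Hence $x=0$, a contradiction.
\end{proof}

For abelian and K3 factors, the derived Torelli theorems allow us to conclude directly.

\begin{lemma}\label{torelli}
Let $\Phi\colon\D(Z\times N)\to\D(Z'\times N')$ be an equivalence such that $\Phi_*\HH^*(Z)=\HH^*(Z')$. If $Z$ and $Z'$ are both K3 surfaces or both abelian varieties, then $\D(Z)\simeq\D(Z')$.
\end{lemma}

\begin{proof}
The $\HH^*(Z)$-module $\h^*(Z,\C)$ is freely generated by a volume form $\Omega$, and every nonzero submodule contains $\overline\Omega$ by Serre duality. So $\HH^*(Z)$ and its complex conjugate together act irreducibly, and they generate $\End\h^*(Z,\C)$. As $\Phi^{\h}$ is real, Theorem \ref{HKR} shows that it conjugates $\End\h^*(Z,\C)\otimes1$ to $\End\h^*(Z',\C)\otimes1$. Therefore $\Phi^{\h}=\phi\otimes\psi$, where $\phi$ intertwines the actions of $\HH^*(Z)$ and $\HH^*(Z')$.

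The map $\Phi^{\h}$ identifies the lattices of Mukai vectors of topological K-classes, and preserves the Euler pairing (see \cite[\S2]{AT}). The lattice of $Z\times N$ is the tensor product of $\h^*(Z,\Z)$ with the lattice of $N$. So we can choose $\phi$ and $\psi$ integral, and both are then isomorphisms of lattices.

In the K3 case, $\phi$ multiplies the Mukai pairing by a constant. This constant is $1$, because both lattices are unimodular of signature $(4,20)$. Moreover, $\phi$ preserves the line $\h^{0,2}$, which is the common kernel of the elements of $\HH^2$. So $\phi$ is a Hodge isometry, and we apply Orlov's theorem \cite[Ch.~10]{Hu}.

In the abelian case, $\HH^1(Z)$ and its conjugate span $\h^1(Z,\C)\oplus\h_1(Z,\C)$, acting by exterior and interior products. This is the Hodge decomposition of $\h_1(\widehat Z\times Z,\C)$. The integral elements are those which preserve $\h^*(Z,\Z)$, and the square of an element is the value of the natural quadratic form. So conjugation by $\phi$ is a Hodge isometry $\h_1(\widehat Z\times Z,\Z)\simeq\h_1(\widehat{Z'}\times Z',\Z)$, and we apply the theorem of Orlov and Polishchuk \cite[\S9.4]{Hu}.
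\end{proof}

\begin{proof}[Proof of Theorem \ref{BB}]
We number the factors as in Lemma \ref{match}. Lemma \ref{torelli} gives $\D(A)\simeq\D(A')$. It also gives (iii) for K3 surfaces, whose Hochschild cohomology is generated in degree two.

After multiplying $X$ and $X'$ by an elliptic curve if necessary, we may assume that $A$ has even dimension, hence is symplectic. We apply Theorem \ref{main} (b) with $S=A\times\prod_jS_j$ and $T=A'\times\prod_jS'_j$; its hypotheses hold by Lemma \ref{match}. We get $\D(C)\simeq\D(C')$. Applying it again with the $i$-th factor omitted from $S$ and $T$, we get
\[
\D(S_i\times C)\simeq\D(S'_i\times C')\simeq\D(S'_i\times C).
\]
This proves (ii), and (iii) when $C$ is a point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{partners}]
Let $Z$ be derived equivalent to $\prod_iS_i$. Abuaf proves that a variety derived equivalent to a symplectic variety is symplectic and has the same Hodge numbers (\cite[Theorem 2]{Ab} and the discussion following it). So $Z$ is symplectic and $\chi(\oo_Z)\neq0$. By \cite{Be1}, the universal cover of $Z$ is then a product of irreducible symplectic varieties $S'_j$.

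Write the pullback of a symplectic form of $Z$ as $\sum_j\sigma_j$. A deck transformation permutes the factors \cite[\S3]{Be2}, hence it permutes the $\sigma_j$. It therefore permutes the basis of $\h^*(\prod_jS'_j,\oo)$ formed by the nonzero monomials in the $\bar\sigma_j$, and it fixes the monomial $1$. Its holomorphic Lefschetz number is positive, so it has a fixed point and is the identity. Thus $Z=\prod_jS'_j$, and Theorem \ref{BB} (iii) applies. Conversely, an exterior product of equivalences is an equivalence.
\end{proof}

\end{document}
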